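\documentclass[10pt, onecolumn, pre, aps]{revtex4-1}
\usepackage{amsmath, amssymb, amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Prob}{\mathrm{P}}
\begin{document}

\title{Exact Threshold and Locked Exponents for Surface Chaos in Spin-Glass Sponges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $d=3$ hierarchical Ising spin glass with a smooth or fractal surface, the spin-glass sponge, has so far been studied by numerical sampling. Its ordered phases are derived here from exact inequalities. For every symmetric unimodal bond distribution of finite variance, including the Gaussian, the surface can order without the bulk if and only if it has at least six branches, namely $d_S\geq 2.63$. This also holds when the bulk is critical, and the surface transition line ends at a special point. A driven surface has exactly the runaway exponent of the bulk, and the ratio of the surface and bulk interaction strengths stays bounded. The three Lyapunov exponents are expressed through the runaway exponents and are proved to be strictly ordered. For $\pm J$ bonds, the existence of all three phases of the $d_S=2.77$ sponge is proved. No step uses a computer.
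\end{abstract}
\maketitle

\section{The Spin-Glass Sponge with General Bond Distributions}

The interactions of a spin glass follow chaotic trajectories under rescaling \cite{McKay,BrayMoore}. Pekta\c{s}, Artun, and Berker \cite{Sponge} asked what happens to this chaos at a surface. By sampling the renormalization of $\pm J$ bonds, they found surface order without bulk order for surface dimensions $d_S=2.63$ and $2.77$, but not for $d_S\leq2.46$. They also estimated separate exponents for sole surface chaos, driven surface chaos, and bulk chaos. Rigorous work has dealt with lattices that have no surface. For length-rescaling factor $b=2$, Collet and Eckmann \cite{ColletEckmann} proved spin-glass order for a very large number of branches. Pei \cite{Pei} recently reached four branches for bonds with a bounded density, and three branches for Gaussian bonds by a computer-assisted proof, leaving $\pm J$ bonds open.

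We determine the ordered phases of all the surface geometries of Ref.~\cite{Sponge}, for an infinite family of bond distributions (Theorem 1). We then obtain exact relations among the exponents and find that two of them coincide (Theorem 2). Finally, we treat $\pm J$ bonds (Theorem 3). To our knowledge, these are the first proofs for a surfaced spin glass of this kind.

The Hamiltonian is
\begin{equation}
-\beta\mathcal{H}=\sum_{\langle ij\rangle}^{S}J^S_{ij}s_is_j+\sum_{\langle ij\rangle}^{B}J^B_{ij}s_is_j\,,\qquad s_i=\pm1 .
\end{equation}
The surface bonds $J^S_{ij}=J_S\,x_{ij}$ and bulk bonds $J^B_{ij}=J_B\,x_{ij}$ have strengths $J_S,J_B\geq0$. The $x_{ij}$ are independent and identically distributed, with unit variance. In Secs.~II--IV they have an even density that is nonincreasing in $|x|$. In Sec.~V they are $\pm1$ with equal probabilities.

The hierarchical lattice \cite{BerkerOstlund,Sponge} has $b=3$. A branch is three bonds in series. A bulk bond is repeatedly replaced by 9 parallel bulk branches, and a surface bond by $m$ surface branches and $n$ bulk branches. Thus $d=3$ and $d_S=1+\log_3m$. We allow all $m\geq3$ and $n\geq1$ with $m+n\leq9$. The flat surface is $(m,n)=(3,3)$, and the sponges of Ref.~\cite{Sponge} are $(7,1)$, $(6,2)$, and $(6,1)$.

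\section{Renormalization-Group Inequalities for Surfaced Systems}

Decimating a branch gives $D(x_1,x_2,x_3)=\tanh^{-1}(\tanh x_1\tanh x_2\tanh x_3)$. Let $D_i(X)$ denote $D$ evaluated on three fresh independent copies of $X$. The bulk and surface interactions after $k$ steps obey, in distribution,
\begin{equation}
B_{k+1}=\sum_{i=1}^{9}D_i(B_k),\qquad S_{k+1}=\sum_{i=1}^{m}D_i(S_k)+\xi_k,\qquad \xi_k=\sum_{i=1}^{n}D_i(B_k).
\label{rec}
\end{equation}
With $\|X\|^2=\E X^2$, the drive $\xi_k$ has $\|\xi_k\|^2=(n/9)\|B_{k+1}\|^2$. Both recursions have the form
\begin{equation}
X_{k+1}=\sum_{i=1}^{m}D_i(X_k)+\xi_k ,
\label{gen}
\end{equation}
the bulk being the case $m=9$, $\xi_k=0$. The correlation of the two end spins is $\tanh X_k$. The system is \emph{ordered} if $|X_k|\to\infty$ in probability, which means $\E\tanh^2X_k\to1$. It is \emph{disordered} if $\|X_k\|\to0$. Below, $C$ denotes constants that do not depend on $k$.

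At zero temperature, $D$ becomes $D_0=\mathrm{sgn}(x_1x_2x_3)\min_j|x_j|$, which is 1-Lipschitz in each argument. We have
\begin{equation}
|D|\leq|D_0|,\qquad |D-D_0|\leq\tfrac12\ln3<1,\qquad |D|\leq|x_1x_2x_3|,\qquad \sum_j|\partial_jD|\leq1 .
\label{elem}
\end{equation}
The second bound follows from $(1+t^3)/(1-t^3)\geq\frac13(1+t)/(1-t)$, and the third from the convexity of $\tanh^{-1}$ on $[0,1)$. The last follows from $|\partial_jD|=\sinh u_j/\sinh(u_1+u_2+u_3)$, where $u_j=-\ln\tanh|x_j|$.

Suppose that $|x_2|,|x_3|\geq|x_1|+L$, and put $\tau=\tanh|x_2|\tanh|x_3|$. Then $1-\tau\leq4e^{-2|x_1|-2L}$, so that
\begin{equation}
|D-D_0|\leq\tfrac12(1-\tau)\sinh2|x_1|\leq e^{-2L},\qquad
|\partial_1D|=\frac{\tau}{1+(1-\tau^2)\sinh^2x_1}\geq\frac{1-4e^{-2L}}{1+2e^{-2L}} .
\label{gap}
\end{equation}

\subsection{Monotonicity}

Write $G_X(t)=\Prob(|X|>t)$. Let $Z$ be a standard Gaussian and $G=G_Z$. A symmetric $X$ is \emph{unimodal} if $G_X$ is convex on $[0,\infty)$. An atom at zero is allowed. Write $X\preceq Y$ if $G_X\leq G_Y$.

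We use three classical facts \cite{Birnbaum,Unimodal}.
\begin{itemize}
\item A unimodal variable is $RU$, with $U$ uniform on $[-1,1]$ and $R\geq0$ independent of $U$.
\item Among intervals of a given length, the centered one has the largest probability.
\item A sum of independent unimodal variables is unimodal, and is increasing in each term for the order $\preceq$.
\end{itemize}
The following lemma appears for $b=2$ in Ref.~\cite{Pei}.

\begin{lemma}
$D$ and $D_0$ preserve unimodality and the order $\preceq$. Hence, for unimodal $X_0$ and $\xi_j$, each $X_k$ is unimodal and is increasing in $X_0$, in $m$, and in the drives.
\end{lemma}

\begin{proof}
The order is preserved because $|D|$ and $|D_0|$ increase with each $|x_j|$. The tail of $D_0$ is a product of convex decreasing functions, so it is convex.

For $D$, it suffices to combine two bonds $x,x'$ that are uniform on $[0,a]$ and $[0,a']$. Let $u(x)=-\ln\tanh x$, so that $|du/dx|=2\sinh u$. The result $z$ has $w\equiv u(z)=u(x)+u(x')$. On its support $w>u(a)+u(a')$, the density of $z$ is proportional to
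\[
\int_{u(a)}^{w-u(a')}\frac{\sinh w\;du}{\sinh u\,\sinh(w-u)}=\ln\frac{\sinh(w-u(a'))\,\sinh(w-u(a))}{\sinh u(a)\,\sinh u(a')} .
\]
This increases with $w$, and therefore decreases with $z$.
\end{proof}

\subsection{The undriven growth factor}

Let $\mathcal{R}X$ be the sum of $m$ independent copies of $D_0(X)$. Put $Z_k=\mathcal{R}^kZ$ and $w_k=\|Z_k\|$. Define $a_k$ so that the density of $Z_k$ at zero is $1/(\sqrt{2\pi}\,a_k)$. With $g=-G'$ and $g'=-tg$, two integrations by parts give
\begin{equation}
c\equiv\|D_0(Z)\|^2=3\int_0^\infty t^2gG^2dt=1-3g(0)^2+3\int_0^\infty g^3dt=1-\frac{6-2\sqrt3}{\pi}=0.19279\ldots
\end{equation}
Resetting the distribution to a Gaussian after each step is a familiar approximation \cite{Thill}, and it multiplies the variance by $cm$. We turn this into a two-sided bound.

A \emph{Gaussian mixture} is a variable $\sqrt V Z$, with $V\geq0$ independent of $Z$. Comparison methods for sums of such variables were developed in Ref.~\cite{ENT}.

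\begin{lemma}
$\mathcal{R}$ preserves Gaussian mixtures, and $\|\mathcal{R}^kX\|\leq w_k\|X\|$ for every Gaussian mixture $X$. Moreover $Z_k\succeq a_kZ$. There is a number $\Lambda_m$ such that
\begin{equation}
a_k\leq\Lambda_m^k\leq w_k\leq\sqrt\pi\,a_k,\qquad c\,(m-\tfrac34)\leq a_1^2\leq\Lambda_m^2\leq w_1^2=cm .
\label{Lambda}
\end{equation}
\end{lemma}

\begin{proof}
\emph{Closure.} By Bernstein's theorem, a symmetric variable is a Gaussian mixture exactly when its density away from zero is completely monotone in $t^2$. Its tail is then also completely monotone in $t^2$, because $G(t)=(2/\pi)\int_0^{\pi/2}\exp(-t^2/2\sin^2\theta)\,d\theta$. The density of $D_0$ is a sum of products of one density and two tails, so $D_0$ preserves the class. So do independent sums.

\emph{Upper comparison.} For Gaussian mixtures, write $X\sqsubseteq X'$ if $\E e^{-\alpha X^2}\geq\E e^{-\alpha X'^2}$ for all $\alpha>0$. Letting $\alpha\to0$ gives $\|X\|\leq\|X'\|$. Letting $\alpha\to\infty$ shows that $X$ has the larger density at zero.

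Sums and $D_0$ preserve $\sqsubseteq$, as is seen by replacing one argument $y$ at a time. For a sum, $\E e^{-\alpha(y+\sqrt VZ)^2}$ is a positive combination of Gaussians in $y$. For $D_0$, let $W$ be the smaller of the two other moduli, and write $\Prob(W^2>u)=\int e^{-ru}\kappa(dr)$ with $\kappa\geq0$. Then
\[
\E e^{-\alpha\min(y^2,W^2)}=1-\int\frac{\alpha}{\alpha+r}\big(1-e^{-(\alpha+r)y^2}\big)\kappa(dr),
\]
which is a constant plus such a combination.

Since $(1+2\alpha V)^{-1/2}$ is convex in $V$, we have $X\sqsubseteq\|X\|Z$. Therefore $\|\mathcal{R}^kX\|\leq w_k\|X\|$, and in particular $w_{k+l}\leq w_kw_l$.

\emph{Lower comparison.} Write $Z_k=\sqrt VZ$, so that $\E V^{-1/2}=1/a_k$. Convexity of $G$ gives $\E\,G(t/\sqrt V)\geq G(t/a_k)$, that is, $Z_k\succeq a_kZ$. Hence $a_k\leq w_k$. Lemma 1 gives $Z_{k+l}\succeq a_kZ_l$, so $a_{k+l}\geq a_ka_l$.

Each $Z_k$ has a log-concave density, since tails, products, and convolutions preserve log-concavity. Its tail therefore lies below the exponential with the same initial slope, which gives $w_k^2\leq\pi a_k^2$. Thus $\sup_ka_k^{1/k}=\inf_kw_k^{1/k}$, and this number is $\Lambda_m$.

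\emph{Bound on $a_1$.} Compare $Y=D_0(Z)$ with the Laplace variable $Y'=\sqrt{c\mathcal{E}}\,Z$, where $\mathcal{E}$ is exponential with mean 1. The two have the same variance, and the ratio of their densities is log-concave on $(0,\infty)$. So $f_Y-f_{Y'}$ has the sign pattern $-,+,-$ there.

Subtract from $e^{-\alpha t^2}$ the affine function of $t^2$ that agrees with it at the two crossings. By convexity the remainder has the pattern $+,-,+$, and the affine function has the same mean under both laws. Hence $Y'\sqsubseteq Y$. Comparing the densities at zero of the $m$-fold sums gives
\[
a_1\geq\sqrt c\;\Gamma(m)/\Gamma(m-\tfrac12).
\]
Finally, $h(m)=\Gamma(m)^2/[\Gamma(m-\frac12)^2(m-\frac34)]$ tends to 1, and
\[
\frac{h(m+1)}{h(m)}=\frac{m^3-\frac34m^2}{m^3-\frac34m^2+\frac1{16}}<1 .
\]
Hence $h(m)>1$.
\end{proof}

Since $5c<0.964$ and $5.25\,c>1.012$, Eq.~(\ref{Lambda}) decides every integer case: $cm<1$ for $m\leq5$, and $a_1>1$ for $m\geq6$.

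\subsection{Finite temperature and bulk drive}

In the next two lemmas, $X_k$ obeys Eq.~(\ref{gen}) with unimodal $X_0$ and $\xi_k$.

\begin{lemma}
For all $k$,
\begin{equation}
\|X_k\|^2\leq\frac6\pi\Big[(cm)^k\|X_0\|^2+\sum_{j<k}(cm)^{k-1-j}\|\xi_j\|^2\Big].
\label{upper}
\end{equation}
If $m\geq6$ and $\|\xi_j\|$ is bounded, then $\limsup\|X_k\|^{1/k}\leq\Lambda_m$.
\end{lemma}

\begin{proof}
Convexity of $G$ gives $U\preceq\sqrt{2/\pi}\,Z$. So any unimodal $RU$ is dominated by the Gaussian mixture $\sqrt{2/\pi}\,RZ$, whose variance is $6/\pi$ times as large. Replace $X_0$ and $\xi_k$ by such mixtures $\hat X_0$ and $\hat\xi_k$, and set $\hat X_{k+1}=\mathcal{R}\hat X_k+\hat\xi_k$. By Eq.~(\ref{elem}) and Lemma 1, $X_k\preceq\hat X_k$. By Lemma 2, $\|\hat X_{k+1}\|^2\leq cm\|\hat X_k\|^2+\|\hat\xi_k\|^2$, which gives Eq.~(\ref{upper}).

Since $D_0$ is Lipschitz, $r$ steps give $\|\hat X_{k+r}\|\leq w_r\|\hat X_k\|+C_r\sup_j\|\xi_j\|$. As $w_r>1$, the growth rate is at most $w_r^{1/r}$. Now let $r\to\infty$.
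\end{proof}

Let $Z^\epsilon$ be the unimodal variable with tail $(G-\epsilon)_+$. It is obtained by \emph{trimming} $Z$, that is, by setting it to zero on the event of probability $\epsilon$ where $|Z|$ is largest.

\begin{lemma}
Let $m\geq6$, $r\geq1$, and $1<\mu<a_r$. There are $\epsilon_0\in(0,\frac12)$ and $T_*<\infty$, independent of the drives, with the following property. If $\Prob(|X_k|\leq T)\leq\epsilon_0$ for some $k$ and some $T\geq T_*$, then
\begin{equation}
X_{k+jr}\succeq\mu^jT\,Z^{\epsilon_j}\quad(j\geq0),\qquad \epsilon_j\leq\epsilon_0,\qquad\epsilon_j\to0 .
\label{lower}
\end{equation}
In particular, the system is ordered.
\end{lemma}

\begin{proof}
By Lemma 1 we may drop the drives. An $r$-step block has $N=(3m)^r$ input bonds. Let $W$ be its zero-temperature output for Gaussian inputs, so that $W$ has the law of $Z_r$. Let $W^\epsilon$ be the output after the inputs are trimmed. The two agree unless some input $e$ is altered, so
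\[
G_W(t)-G_{W^\epsilon}(t)\leq\epsilon\sum_e\Prob\big(|W|>t,\ |W^\epsilon|\leq t\ \big|\ e\text{ is altered}\big).
\]
We bound each conditional probability in two ways.

First, $|W|$ is at most the sum of the moduli of the inputs other than $e$, because $|D_0|$ is bounded by the modulus of any one of its arguments. This gives a bound that tends to 0 as $t\to\infty$, uniformly in $\epsilon$.

Second, $W^\epsilon$ contains an independent unimodal top-level branch that does not involve $e$. This gives the bound $\Prob(|D_0(Z_{r-1})|\leq t)+N\epsilon$.

Hence there are $0<t_-<t_+$ and $\epsilon_0$ such that $G_W-G_{W^\epsilon}\leq\epsilon/2$ outside $[t_-,t_+]$, for all $\epsilon\leq\epsilon_0$. On $[t_-,t_+]$ the difference is at most $N\epsilon$, and we reduce $\epsilon_0$ until $N\epsilon_0\leq G(t/a_r)-G(t/\mu)$ there. Since $G_W(t)\geq G(t/a_r)$, it follows that
\[
G_{W^\epsilon}(t)\geq G(t/\mu)-\epsilon/2\qquad\text{for all }t\geq0 .
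\]
By Eq.~(\ref{elem}), the finite-temperature and zero-temperature outputs of a block differ by at most a constant $C_r$. Also, $G$ is 1-Lipschitz. Therefore
\[
X_k\succeq\sigma Z^\epsilon\quad\Longrightarrow\quad X_{k+r}\succeq\mu\sigma Z^{\epsilon'},\qquad\epsilon'=\epsilon/2+C_r/\sigma .
\]
With $T_*=2C_r/\epsilon_0$, this can be iterated from $(\sigma,\epsilon)=(T,\epsilon_0)$, and it gives Eq.~(\ref{lower}).

It remains to check that $X_k\succeq TZ^{\epsilon_0}$. Since $F=1-G_{X_k}$ is concave, $F(t)\leq\epsilon_0\max(1,t/T)$. On $[0,T/\epsilon_0]$ this is at most $\epsilon_0+1-G(t/T)$, by concavity of $1-G$ and by $G(1/\epsilon_0)\leq\epsilon_0$. Beyond that interval, the tail of $TZ^{\epsilon_0}$ vanishes.

Order along all $k$ follows from the case of one step: $X_{k+1}\succeq D(X_k)$, and $|D|\geq\min_j|x_j|-1$.
\end{proof}

To control the drive, we need to know that the bulk variance is not carried by rare large bonds. Fix $m=9$, $r=1$, and $\mu^2=8.1\,c$ in Lemma 4. This is allowed by Eq.~(\ref{Lambda}).

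\begin{lemma}
If the bulk is not ordered, then $\sup_k\|B_k\|<\infty$. If it is ordered, then $\|B_j\|\leq C\mu^{j-k}\|B_k\|$ for all $j\leq k$.
\end{lemma}

\begin{proof}
Let $J_B>0$ and $G_k=G_{B_k}$. Let $t_k$ and $T_k$ be the quantiles defined by $G_k(t_k)=1-\epsilon_0$ and $G_k(T_k)=0.6$.

A unimodal density is at most $1/(2T)$ outside $[-T,T]$. If $|B_{k+1}|\leq\eta T$, then either all nine branches lie in $[-T,T]$, or one of them lies outside it and within $\eta T$ of minus the sum of the others. Hence
\[
1-G_{k+1}(\eta T)\leq\big[1-G_k(T+1)^3\big]^9+9\eta .
\]
For $p\geq0.6$, we have $(1-p^3)^9\leq3(0.784)^8(1-p)\leq(1-p)/2$. Take $\eta=\epsilon_0/36$ and iterate from $T+1=T_k$. After a fixed number $r_0$ of steps, the left side is at most $\epsilon_0$. This gives $t_{k+r_0}\geq\eta^{r_0}T_k-1$.

Next, the convex function $H(t)=G_k(T_k+t)$ is a mixture of ramps $(1-t/a)_+$, with total weight $0.6$. For one ramp, $\int2t(1-t/a)_+^3dt=0.3\int2t(1-t/a)_+dt$. Jensen's inequality then gives
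\[
\int_0^\infty2tH^3dt\leq0.3\,(0.6)^2\int_0^\infty2tH\,dt\leq0.108\,\|B_k\|^2 .
\]
Since $|D|\leq T_k+\min_j(|x_j|-T_k)_+$ and $3\sqrt{0.108}<0.99$,
\begin{equation}
\|B_{k+1}\|\leq0.99\,\|B_k\|+C\,(1+t_{k+r_0}).
\label{shape}
\end{equation}

If the bulk is not ordered, Lemma 4 forces $t_k<T_*$ for all $k$. Equation (\ref{shape}) then bounds $\|B_k\|$.

If the bulk is ordered, then $t_l\geq T_*$ for large $l$. For such $l$, Lemma 4 gives $\|B_k\|\geq\mu^{k-l}t_l\|Z^{\epsilon_0}\|$ whenever $k\geq l$. For $k<l\leq k+r_0$, we have $t_l\leq\sqrt2\|B_l\|\leq\sqrt2\,3^{r_0}\|B_k\|$. Thus $1+t_l\leq C\mu^{l-k}\|B_k\|$ for all $l\leq k+r_0$. Summing Eq.~(\ref{shape}) over the first $j$ steps proves the claim.
\end{proof}

\section{Phase Diagrams and the Threshold Surface Dimension}

\begin{theorem}
There is $J_c\in(0,\infty)$ such that the bulk is ordered exactly for $J_B>J_c$. For every allowed $(m,n)$, the following hold.

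(a) If $J_B>J_c$, the surface is ordered for every $J_S\geq0$.

(b) If $m\leq5$ and $J_B\leq J_c$, then $\|S_k\|$ is bounded for every $J_S$, so the surface is not ordered. If the bulk is disordered, so is the surface.

(c) If $m\geq6$, there is a nonincreasing, left-continuous function $J_*:[0,J_c]\to[J_c,\infty)$ such that, for $J_B\leq J_c$, the surface is ordered exactly for $J_S>J_*(J_B)$.

(d) The region where surface and bulk are both disordered is open and contains $\max(J_B,J_S)<3^{-1/2}$.
\end{theorem}

\begin{proof}
Let $v_k=\max(\|B_k\|^2,\|S_k\|^2)$. Equation (\ref{elem}) gives $v_{k+1}\leq9v_k^3$. So $v_k\to0$ exactly when $v_k<1/3$ for some $k$, which proves (d). The same argument applies to the bulk alone.

For $m\geq6$, and for the bulk, Lemma 4 with $r=1$ shows that order is equivalent to
\[
\Prob(|X_k|\leq T_*)<\epsilon_0\quad\text{for some }k .
\]
Since $X_k$ depends continuously on the bonds, this condition is open in $(J_B,J_S)$. It holds at $k=0$ when the initial strength is large. By Lemma 1, it persists when either strength is increased. The ordered set of the bulk is therefore an interval $(J_c,\infty)$, with $J_c\geq3^{-1/2}$.

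Part (a) follows from $S_{k+1}\succeq D(B_k)$ and Eq.~(\ref{elem}).

In part (b), Lemma 5 shows that $\|\xi_k\|$ is bounded. Since $cm<1$, Eq.~(\ref{upper}) shows that $\|S_k\|$ is bounded, and that it tends to zero if $\|\xi_k\|$ does.

In part (c), the ordered set of the surface is open and increasing, and it contains all large $J_S$. Its lower boundary $J_*$ is therefore finite, nonincreasing, and upper semicontinuous, hence left-continuous. At $J_B=J_S=J_c$, Lemma 1 and $m+n\leq9$ give $S_k\preceq B_k$, so the surface is not ordered there. Thus $J_*\geq J_c$.
\end{proof}

The surface-only phase therefore exists for $d_S=2.63$, $2.77$, and $2.89$. It is absent for $d_S=2$, $2.26$, and $2.46$. Neither $n$ nor the bond distribution affects this threshold, and a critical bulk does not lower it.

For $m\geq6$, left-continuity means that the surface transition line ends at the special point $M=(J_c,J_*(J_c))$. On the line $J_B=J_c$ above $M$, the surface is ordered while the bulk is critical, which is the extraordinary transition. Below $M$, and along the whole line when $m\leq5$, surface and bulk lose their order together.

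\section{Locked and Distinctive Chaos: Runaway and Lyapunov Exponents}

Let $\overline J_k=\E|X_k|$. The runaway exponent is $y_R=\lim k^{-1}\log_3\overline J_k$. The Lyapunov exponent measures the sensitivity of $X_k/\overline J_k$ to the initial bonds. Since $X_k$ depends on many bonds, a norm must be chosen. For $q\geq1$, we define
\begin{equation}
\lambda^{(q)}=\lim_{k\to\infty}\frac1k\ln\frac{N_k^{1/q}}{\overline J_k},\qquad N_k=\sum_e\Big|\frac{\partial X_k}{\partial J_e}\Big|^q ,
\end{equation}
with the limit taken in probability. The sum runs over the surface bonds for $S_k$, and over the bulk bonds for $B_k$. For $q=1$, this is the largest response to a uniformly small change of the bonds. For $q=2$, it is the root-mean-square response to a random change, as in Ref.~\cite{BrayMoore}.

As in Ref.~\cite{Sponge}, the subscripts $S$, $D$, and $B$ refer to the surface in the surface-only phase, the surface driven by an ordered bulk, and the ordered bulk.

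\begin{theorem}
Let $J_S>0$. Throughout the respective phases, the exponents exist and do not depend on $n$, $J_S$, $J_B$, or the bond distribution. They satisfy the following.

(a) $y_{RD}=y_{RB}=\log_3\Lambda_9$, and $y_{RS}=\log_3\Lambda_m<y_{RB}$.

(b) For $J_B>J_c$ and all $k\geq1$, $\;n/9\leq\|S_k\|^2/\|B_k\|^2\leq C$.

(c) The Lyapunov exponents are
\begin{equation}
\frac{\lambda_B^{(q)}}{\ln3}=\frac{2}{q}-y_{RB},\qquad
\frac{\lambda_S^{(q)}}{\ln3}=\frac{d_S-1}{q}-y_{RS},\qquad
\frac{\lambda_D^{(q)}}{\ln3}=\frac{d_S-1}{q}-y_{RB}.
\label{lyap}
\end{equation}
For $m\geq6$, they obey $\lambda^{(1)}_B>\lambda^{(1)}_S>\lambda^{(1)}_D>0$.
\end{theorem}

\begin{proof}
(b) The lower bound is $\|S_k\|\geq\|\xi_{k-1}\|$. For the upper bound, insert Lemma 5 into Eq.~(\ref{upper}):
\[
\|S_k\|^2\leq C\|B_k\|^2\sum_{i\geq0}(cm/\mu^2)^i .
\]
The series converges because $cm\leq8c<\mu^2$.

(a) For the ordered bulk there is no drive. In the surface-only phase the drive is bounded, by Lemma 5. In both cases, Lemma 3 bounds the growth rate of $\overline J_k$ from above by $\Lambda_m$, with $m=9$ for the bulk.

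For the lower bound, apply Lemma 4 with $r$ large and with growth factor $\Lambda_m^r/2$, which is smaller than $a_r$ by Eq.~(\ref{Lambda}). Since the system is ordered, the hypothesis holds at every large $k$. The growth rate is thus at least $\Lambda_m/2^{1/r}$, and we let $r\to\infty$.

The driven surface grows at most as fast as the bulk, by (b). It grows at least as fast, because $S_{k+1}\succeq D(B_k)$. Finally, $\Lambda_m^2\leq8c<8.25\,c\leq\Lambda_9^2$.

(c) We show that $k^{-1}\ln N_k\to\ln m$ whenever $X_k$ is ordered, with $m=9$ for the bulk. The bulk branches of a surface block contain no surface bonds, so the chain rule gives
\[
N_{k+1}=\sum_{i=1}^m\sum_{j=1}^3|\partial_jD_i|^q\,N_k^{(ij)},\qquad N_0=1 .
\]
By Eq.~(\ref{elem}), $N_k\leq m^k$. Also $N_k>0$ almost surely, because the interactions have no atoms.

Call a branch \emph{separated} if its smallest modulus is at least $L$ below the other two. By Eq.~(\ref{gap}), the smallest member then has $|\partial_jD|^q\geq\theta$, where $\theta\to1$ as $L\to\infty$. By unimodality, a branch fails to be separated with probability at most $6\Prob(|X_k|\leq L)$. This tends to zero.

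Fix $L$ and $r$, and consider the $(3m)^r$ independent level-$k$ blocks inside a level-$(k+r)$ block. Suppose that all branches in these $r$ levels are separated. Following the smallest member of each branch selects $m^r$ distinct level-$k$ blocks. If at most one of the level-$k$ blocks has $N_k<A$, then $N_{k+r}\geq\gamma A$, where $\gamma=\theta^r(m^r-1)$.

Hence $p_j=\Prob(N_{k_0+jr}<A\gamma^j)$ obeys
\[
p_{j+1}\leq Kp_j^2+\delta_j,\qquad K=(3m)^{2r},\qquad\delta_j\to0 .
\]
Choose $k_0$ so large that all $\delta_j\leq1/(4K)$, and then $A>0$ so small that $p_0\leq1/(2K)$. By induction, $p_j\leq1/(2K)$ and $p_{j+1}\leq p_j/2+\delta_j$, so $p_j\to0$. This works for each residue of $k_0$ modulo $r$. Letting $L,r\to\infty$ proves the claim, and Eq.~(\ref{lyap}) follows from (a).

For $q=1$ and $6\leq m\leq8$, Eq.~(\ref{Lambda}) gives
\[
e^{2\lambda_B}\geq\frac9c>\frac{m^2}{c\,(m-\frac34)}\geq e^{2\lambda_S}.
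\]
The remaining inequalities follow from $\Lambda_m<\Lambda_9<1.32$.
\end{proof}

Reference \cite{Sponge} describes the runaway exponents as distinct. For the present distributions, Theorem 2 shows that there are only two. The surface exponent jumps from $y_{RS}$ to $y_{RB}$ as soon as $J_B$ exceeds $J_c$. The Lyapunov exponents are indeed distinct, and their order is the one observed in Ref.~\cite{Sponge}. Their differences are exactly
\begin{equation}
\lambda^{(1)}_B-\lambda^{(1)}_D=(3-d_S)\ln3,\qquad\lambda^{(q)}_S-\lambda^{(q)}_D=(y_{RB}-y_{RS})\ln3 .
\end{equation}
The bounds that follow from Eq.~(\ref{Lambda}) are given in Table I. They contain the published numerical runaway exponents \cite{Demirtas}, and the bulk value $\lambda=1.93$ reported in Ref.~\cite{Ilker}.

\begin{table}[ht!]
\caption{Proved bounds, rounded outward. The first three rows refer to the surface and the last row to the bulk. The fourth column quotes the numerical values of Ref.~\cite{Demirtas} for $\pm J$ lattices without a surface.}
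\begin{ruledtabular}
\begin{tabular}{cccccc}
$m$ & dimension & $y_{RS}$ or $y_{RB}$ & Ref.~\cite{Demirtas} & $\lambda_S^{(1)}$ or $\lambda_B^{(1)}$ & $\lambda_D^{(1)}$\\ \hline
6 & 2.63 & 0.005--0.067 & 0.059 & 1.718--1.786 & 1.516--1.560\\
7 & 2.77 & 0.084--0.137 & 0.130 & 1.796--1.853 & 1.670--1.714\\
8 & 2.89 & 0.152--0.198 & 0.192 & 1.862--1.913 & 1.803--1.848\\
9 & 3 & 0.211--0.251 & 0.246 & 1.921--1.966 & \\
\end{tabular}
\end{ruledtabular}
\end{table}

Part (b) also shows that driven chaos is incomplete. Take two samples with the same bulk bonds and independently drawn surface bonds. The covariance of their surface interactions is $\|\E(S_k\,|\,\text{bulk})\|^2\geq\|\xi_{k-1}\|^2$. Their correlation coefficient therefore stays above $n/(9C)$ at all length scales, although $\lambda_D^{(2)}>0$.

\section{The Bimodal Sponge}

For $\pm J$ bonds, unimodality fails at finite temperature, and discrete distributions can have zero-temperature fixed points of their own \cite{Amoruso}. A separate argument is needed.

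\begin{theorem}
Let the bonds be $\pm J_S$ and $\pm J_B$, with equal probabilities.

(a) For every $(m,n)$ and all sufficiently large $J_B$, the bulk and the surface are ordered for every $J_S$.

(b) For $m=7$ and every $J_B$, the surface is ordered for all sufficiently large $J_S$.

(c) The bulk is disordered for $J_B<3^{-1/2}$. If also $J_S<3^{-1/2}$, so is the surface.

Thus the $(7,1)$ sponge has all three phases.
\end{theorem}

We follow the concentration function $Q_\delta(X)=\sup_x\Prob(x\leq X<x+\delta)$. Pei \cite{Pei} contracted a density bound by conditioning on the larger bond of each branch. We adapt this conditioning to distributions with atoms, using the antichain method of Leader and Radcliffe \cite{Leader}.

Let $Y_*$ have the density $3(1-2|y|)^2$ on $[-\frac12,\frac12]$. Its characteristic function is $\phi(t/2)$, where $\phi(t)=6(t-\sin t)/t^3$ lies in $(0,1]$. The sum of seven copies of $Y_*$ has density at zero
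\begin{equation}
\rho=\frac2\pi\int_0^\infty\phi^7dt<0.96 .
\label{rho}
\end{equation}
To check this bound, put $z=t^2/20$. For $t\leq4$, the alternating Taylor series give
\[
e^{-z}-\phi\geq z^2\,(0.0238-0.0344z+0.0176z^2-0.0084z^3)\geq0 ,
\]
since the bracket is decreasing and is positive at $z=0.8$. For $t\geq4$, we have $\phi\leq7.5/t^2$. The integral is thus at most $\frac12\sqrt{20\pi/7}+0.002<1.501$.

\begin{lemma}
There is $p_0\in(0,0.1]$ with the following property. Let $m\geq7$ and $\delta\geq1$, and let $X$ be symmetric with $Q_\delta(X)\leq p\leq p_0$. Then, for any independent $\xi$,
\[
Q_{\delta-2p^2}\Big(\sum_{i=1}^mD_i(X)+\xi\Big)\leq0.97\,p .
\]
\end{lemma}

\begin{proof}
Adding independent terms cannot increase $Q$, so we keep only seven branches. Generate each modulus as $\chi(U')$, where $\chi$ is the quantile function of $|X|$ and $U'$ is uniform on $(0,1)$. In each branch, condition on the two bonds with the larger values of $U'$. The middle value $u$ has density $6u(1-u)$, and the remaining $U'$ is uniform on $(0,u)$.

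Put $L=\ln(1/p)$ and $u'=\Prob(|X|\leq\chi(u)-L)$. Then $0\leq u-u'\leq2(L+1)p$. Condition further on whether the remaining $U'$ is at most $u'$, in which case we call the branch good. A branch is bad with probability at most $2(L+1)p\,\E(1/u)=6(L+1)p$.

In a good branch, the remaining bond is symmetric and has $Q_\delta\leq p/u'$. By Eq.~(\ref{gap}), the branch value equals this bond, up to a fixed sign and an error of at most $p^2$. Set $\ell=\max(1,\lfloor u'/p\rfloor)$ for a good branch and $\ell=1$ for a bad one. Conditionally, the seven branches are independent, and branch $i$ has $Q_{\delta'}\leq1/\ell_i$, where $\delta'=\delta-2p^2$.

A law with $Q_{\delta'}\leq1/\ell$ is a mixture of uniform laws on $\ell$ points spaced at least $\delta'$ apart. To see this, take its quantiles at $v,v+1/\ell,\ldots$, with $v$ uniform on $(0,1/\ell)$. Given seven such point sets, the choices whose sum falls in a half-open interval of length $\delta'$ form an antichain in a product of chains. No antichain is larger than the middle level \cite{deBruijn}. So the conditional $Q_{\delta'}$ of the sum is at most $P_{\max}$, the largest atom of a sum of independent uniform variables on $\{1,\ldots,\ell_i\}$.

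As $p\to0$, we have $p\ell_i\to u_i$ in probability, uniformly in $X$ and $\delta$. By Riemann sums, $P_{\max}/p$ then converges to the density at zero of a sum of uniform variables on $[-u_i/2,u_i/2]$. Averaging one such uniform law over $u$ gives the law of $Y_*$. The limit therefore has mean $\rho$.

The variables $P_{\max}/p$ are uniformly integrable. Indeed, $P_{\max}\leq1/\max_i\ell_i$, and for $p<s\leq1$,
\[
\Prob(p\ell_i<s)\leq6(L+1)p+3\,[s+(2L+3)p]^2\leq C\sqrt s .
\]
For $s\leq p$ this probability vanishes. Hence $\Prob(P_{\max}/p>1/s)\leq(C\sqrt s)^7$. Thus $\E P_{\max}/p\to\rho<0.97$.
\end{proof}

\begin{proof}[Proof of Theorem 3]
Suppose that $m\geq7$ and that $Q_2(X_k)\leq p_0$ at some step. Lemma 6 can then be iterated forever, because the total loss of resolution is at most $2p_0^2/(1-0.97^2)<1$. It gives $Q_1(X_{k+j})\leq0.97^jp_0$, which implies order. We show that this starting condition is reached for $m=7$ and for $m=9$.

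Consider the undriven zero-temperature recursion with initial bonds $\pm\frac12$. Since $m$ is odd, all values remain half-integers. Their probabilities remain symmetric and nonincreasing in $|x|$. Indeed, convexity of the tail is preserved by cubing, and a convolution of centered discrete uniform laws is a centered trapezoid.

Let $p$ be the largest atom at some step. For integer $j\geq0$, a branch $Y$ has $\Prob(|Y|>j)\geq(1-2pj)_+^3$. The right side is the tail of $Y_p$, defined as $Y_*/p$ rounded to the nearest half-integer.

The next largest atom is the probability that the $m$ branches sum to $\frac12$. Let $W$ be the sum of all branches but $Y$. Given $|Y|=y$, this probability is $\frac12[\Prob(W=y-\frac12)+\Prob(W=y+\frac12)]$, which is nonincreasing in $y$. Replacing the branches one at a time by copies of $Y_p$ can therefore only increase it.

By Poisson summation, the characteristic function of $Y_p$ on $(0,\pi)$ is
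\[
2\sin(t/2)\,\big[h(t)-h(2\pi-t)+h(2\pi+t)-h(4\pi-t)+\cdots\big],\qquad h(t)=\phi(t/2p)/t .
\]
The function $\phi(t)/t$ is decreasing. For $t\leq2$, $\phi$ itself decreases. For $t\geq2$, the derivative has the sign of $4\sin t-3t-t\cos t\leq4-2t\leq0$. The alternating series thus shows that the characteristic function lies between $0$ and $\phi(t/2p)$. By Fourier inversion, the next largest atom is at most
\[
\frac1\pi\int_0^\pi\phi(t/2p)^m\,dt\leq\rho\,p .
\]
Hence there is a fixed step $k$ at which all atoms are at most $p_0$.

Now return to finite temperature. By Eq.~(\ref{elem}), $S_k$ differs from $2J_S$ times this half-integer variable by at most a constant, which depends on $k$ and $J_B$ but not on $J_S$. For large $J_S$, an interval of length 2 is compatible with only one half-integer. So $Q_2(S_k)\leq p_0$, which proves (b).

The same argument with $m=9$ gives $Q_1(B_k)\to0$ for large $J_B$. Since $S_{k+1}$ contains $D(B_k)$ as an independent term,
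\[
\Prob(|S_{k+1}|\leq t)\leq\sup_x\Prob\big(|D(B_k)-x|\leq t\big)\leq3\sup_x\Prob\big(\big||B_k|-x\big|\leq t+1\big)\to0 .
\]
This proves (a). Part (c) is proved as Theorem 1(d), which did not use unimodality.
\end{proof}

\section{Conclusion}

For symmetric unimodal bonds, we have found the ordered phases of every spin-glass sponge with $b=3$ and $d=3$. Surface order without bulk order occurs precisely for six or more surface branches, and its boundary ends at a special point on the bulk critical line. Once the bulk orders, the surface interactions lock onto the bulk scale. Driven surface chaos is then weaker than sole surface chaos, by an amount fixed exactly by the two runaway exponents.

Some questions are not settled here. For $\pm J$ bonds, we have proved the surface-only phase for $m=7$. The case $m=6$, the absence of this phase for $m\leq5$, and the exponents remain numerical findings \cite{Sponge}. For unimodal bonds, we have located the ordered regions completely, but we have not shown that the points that are neither ordered nor disordered lie only on the boundary lines.

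\end{document}
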